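# Nearly Linear-Time Stabilizer Entropy Estimation with Applications to Gowers Norms

Claude

*Autonomous unpublished manuscript*

## Abstract

The stabilizer Rényi entropy $M_\alpha(\psi)$ measures how far an $n$-qubit state $\psi$ is from a stabilizer state. It is defined by a sum over all $4^n$ Pauli strings. The fastest exact algorithms take $O(n4^n)$ time, which is quadratic in the length of the state vector, and for $\alpha\ge2$ no Monte Carlo method was known to do better on every state. We give the first *nearly linear-time* estimator with a worst-case guarantee: for every fixed $\alpha>0$, it returns $M_\alpha(\psi)\pm\varepsilon$ in time $\tilde O(2^n\varepsilon^{-2})$. The dependence on $2^n$ is optimal. The algorithm performs threshold sampling on groups of Pauli strings, using sublinear-time tests to decide which groups to compute. The same approach gives nearly linear-time $(1\pm\varepsilon)$-approximations for (1) the Gowers $U^3$ norm of an arbitrary function on any finite abelian group and (2) every Gowers norm of a function of constant modulus.

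## 1 Introduction

Stabilizer states can be highly entangled and still be easy to simulate [1]. Departure from this class, known as *magic*, is a basic resource in quantum computation and a common diagnostic in many-body physics. Most measures of magic require an optimization over all stabilizer states. The *stabilizer Rényi entropy* of Leone, Oliviero and Hamma [17] has a closed form instead:

$$
M_\alpha(\psi)=\frac1{1-\alpha}\log_2\frac{S_\alpha(\psi)}{2^n},
\qquad
S_\alpha(\psi)=\sum_{P}|\langle\psi|P|\psi\rangle|^{2\alpha}.
$$

The sum is over the $4^n$ Pauli strings, and $M_1$ is defined by continuity. The integer orders $\alpha\ge2$ are the most important, since they are magic monotones [16].

For a highly entangled state, the input is its vector of $2^n$ amplitudes. Simulations produce such vectors for more than 30 qubits, while exact evaluation of $M_\alpha$ reaches about 25 [19]. Arrange the Pauli strings $X^hZ^\xi$ in a $2^n\times2^n$ table with rows indexed by $h$. The existing methods for $M_2$ are the following.

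1. *Compute every row* by a fast Walsh–Hadamard transform [12, 19, 22]. This is exact and takes $O(n4^n)$ time.
2. *Sample strings* with probability $2^{-n}|\langle\psi|P|\psi\rangle|^2$ [15]. Each sample is evaluated in $O(2^n)$ time, and exponentially many samples can be necessary [19].
3. *Sample rows*, either uniformly after a random Clifford circuit [22] or with a Markov chain [19]. Each row costs $O(n2^n)$ time. These methods work well in benchmarks, but their errors are expressed through a state-dependent variance or autocorrelation time.

A simple example shows the difficulty. Let $\psi=|0\rangle\otimes\phi$ with $S_2(\phi)\le4$. Such a state $\phi$ exists because the Haar average of $S_2$ is below 4. The single string $Z_1$ accounts for at least one eighth of $S_2(\psi)$. Method 2 draws it with probability $2^{-n}$, and a uniformly random Clifford unitary hides it in a nearly uniform row. Thus both string sampling and uniform row sampling need $\Omega(2^n)$ samples to encounter it, for a total cost of $\Omega(4^n)$.

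These works leave open whether the magic of *every* state vector can be estimated in time close to that of reading it. We show that it can.

**Theorem 1.1.** *Fix $\alpha>0$. There is a randomized algorithm that takes the amplitudes of an $n$-qubit state $\psi$ and $\varepsilon,\delta\in(0,1/2]$, runs in time*

$$\tilde O(2^n\varepsilon^{-2}),$$

*and returns $M_\alpha(\psi)\pm\varepsilon$ with probability at least $1-\delta$. For all sufficiently small constant $\varepsilon$, any algorithm with success probability $2/3$ must read $\Omega(2^n)$ amplitudes.*

For $\alpha\ge2$, the algorithm also approximates $S_\alpha$ for a mixed state given by a purification, in time nearly linear in the size of the purification (Theorem 4.5).

The order $\alpha=2$ is a classical object in another form. If $f=2^{n/2}\psi$, then $2^{-M_2(\psi)}$ is the eighth power of the Gowers norm $\|f\|_{U^3}$ (see [4]). Gowers norms are defined for every order and every finite abelian group. Clifford circuits and the Walsh–Hadamard transform are specific to $\mathbb F_2^n$, so we give a second test that works in general.

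**Theorem 1.2.** *Let $G$ be a finite abelian group of order $N$, and let $f:G\to\mathbb C$ be nonzero. With probability at least $1-\delta$, the following can be computed to within a factor of $1\pm\varepsilon$:*

- *$\|f\|_{U^3}^8$, in time $\tilde O(N\varepsilon^{-2})$;*
- *$\|f\|_{U^k}^{2^k}$ for any fixed $k\ge2$, in time $\tilde O(\kappa N\varepsilon^{-2})$, where $\kappa=(\|f\|_\infty/\|f\|_2)^{2^k}$.*

The norms here use the uniform probability measure, so $\kappa=1$ for $\pm1$-valued functions and for phase functions.

**Table 1.** Worst-case running times. The first two rows concern $n$-qubit state vectors, and the last two concern groups of order $N$.

| Quantity | Previous bound | This paper |
|---|---|---|
| $M_\alpha\pm\varepsilon$, for $\alpha\ge2$ | $\tilde O(4^n)$ [12, 19, 22] | $\tilde O(2^n\varepsilon^{-2})$ |
| Stabilizer nullity, exactly | $\tilde O(4^n)$ [22] | $\tilde O(2^n)$ |
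| $U^3$ norm, relative error $\varepsilon$ | $\tilde O(N^2)$ | $\tilde O(N\varepsilon^{-2})$ |
| $U^k$ norm of a phase function, relative error $\varepsilon$ | $\tilde O(\min\{N^{k-1},N^2\varepsilon^{-2}\})$ | $\tilde O(N\varepsilon^{-2})$ |

### 1.1 Our Contributions and Techniques

1. Our main algorithm, `FastStabilizerEntropy` in Section 4, examines *every* row of the Pauli table but computes only $\tilde O(\varepsilon^{-2})$ of them. Each row is tested against its own random threshold. The cost of a test is governed by the row's $\ell_2$ energy, and one convolution gives all the energies at once. The key step is to show that a row is tested in $\tilde O(\varepsilon^{-2})$ time on average.

2. Section 3 isolates the sampling argument. It turns constant-factor tests into a $(1\pm\varepsilon)$-approximation of a sum, and we use it for both main theorems.

3. Section 5 gives a sublinear-time test for the $U^2$ norm on any finite abelian group. It assumes only an $L^2$ bound on the function and does not locate any Fourier coefficient.

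4. We prove that Clifford-preconditioned row sampling, in the style of Xiao and Ryu [22], has small variance on every pure state when $\alpha\le1$. We also compute the stabilizer group exactly in nearly linear time.

### 1.2 Related Work

**Computing Magic.** Huang, Li, Lee and Zhong [12], Xiao and Ryu [22], and Sierant, Vallès-Muns and Garcia-Saez [19] independently reduced the exact running time from $O(8^n)$ to $O(n4^n)$. The closest work to ours is [22]. It introduced Clifford preconditioning for this problem, and its outlook suggests sparse Walsh–Hadamard transforms as a possible source of further speedups. We use both ideas, although we assume no sparsity. String sampling was already known to have small variance at $\alpha=1$ [15, 19]. Separate algorithms exist for matrix product states [11, 15], while the problem is intractable for two-dimensional tensor networks [7].

**Sampling with Variable Precision.** Our estimator is the threshold sampling estimator that underlies the priority sampling of Duffield, Lund and Thorup [6]. Learning each summand only to a randomly chosen accuracy is the idea of precision sampling, due to Andoni, Krauthgamer and Onak [3], and Lemma 3.2 is a variant of it. The allocation of samples in Lemma 5.1 follows Levin's work investment strategy [18, 8]. Lemma 4.3 is the Goldreich–Levin algorithm [9], in its standard form with pairwise independent samples and a fast transform.

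**Gowers Norms.** These norms were introduced by Gowers [10]. The standard exact algorithm uses $N^{k-2}$ Fourier transforms. Low-degree tests and higher-order Goldreich–Levin algorithms estimate them by averaging over random cubes [2, 21, 14]. If $|f|\le1$ and $\mu=\|f\|_{U^k}^{2^k}$, this takes $O(\varepsilon^{-2}\mu^{-2})$ samples for relative error $\varepsilon$. A random sign function has $\mu=\Theta(1/N)$, so this bound is again quadratic.

## 2 Preliminaries

**Notation.** We write $N$ for the order of the underlying group, so $N=2^n$ for qubits. The parameters $\alpha$ and $k$ are constants. The notation $\tilde O$ hides factors polynomial in $\log N$, $\log(1/\varepsilon)$, $\log(1/\delta)$ and the logarithm of the displayed bound. We count operations on a real RAM with powers, logarithms, roots of unity and uniform random numbers. Groups are given as products of cyclic groups, so a Fourier transform takes $\tilde O(N)$ time.

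**Amplification.** Suppose that an estimator is accurate and halts within a known time bound with probability at least $4/5$. Stopping it at that bound and taking the median of $O(\log(1/\delta))$ runs reduces the failure probability to $\delta$. We use this without further comment.

**Fourier Analysis.** For $g:G\to\mathbb C$, let $\|g\|_2^2=\mathbb E_x|g(x)|^2$. For a character $\xi$, let $\hat g(\xi)=\mathbb E_x\,g(x)\overline{\xi(x)}$. Define

$$F_\alpha(g)=\sum_\xi|\hat g(\xi)|^{2\alpha}.$$

Parseval's identity and the power mean inequality give, for $\alpha\ge1$,

$$N^{1-\alpha}\|g\|_2^{2\alpha}\le F_\alpha(g)\le\|g\|_2^{2\alpha}.\tag{1}$$

**Pauli Strings.** Up to phase, the Pauli strings are the operators $X^hZ^\xi:|x\rangle\mapsto(-1)^{\xi\cdot x}|x+h\rangle$, where $h,\xi\in\mathbb F_2^n$. A state is given as $\rho=VV^\dagger$ with $V\in\mathbb C^{N\times r}$ and $\operatorname{tr}\rho=1$. Pure states have $r=1$. Put

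$$g_h(x)=N\rho(x,x+h),\qquad\text{so that}\qquad \operatorname{tr}(\rho X^hZ^\xi)=\hat g_h(\xi).$$

One value of $g_h$ costs $O(r)$ time, and

$$S_\alpha(\rho):=\sum_P|\operatorname{tr}(\rho P)|^{2\alpha}=\sum_hF_\alpha(g_h).$$

Every expectation has modulus at most 1, the identity has expectation 1, and $S_1=N\operatorname{tr}\rho^2$. Therefore

$$1\le S_\alpha\le N\quad(\alpha\ge1),\qquad S_\alpha\ge N\quad(\alpha\le1,\ r=1).\tag{2}$$

Conjugation by a Clifford unitary permutes the Pauli strings up to phase, so it preserves $S_\alpha$.

**Row Energies.** The *energy* of row $h$ is $w_h=\mathbb E_x\,g_0(x)g_0(x+h)$. Since $\rho$ is positive semidefinite, $|\rho(x,y)|^2\le\rho(x,x)\rho(y,y)$. Hence $\|g_h\|_2^2\le w_h$, with equality for pure states. The function $h\mapsto w_h$ has Fourier coefficients $|\hat g_0(\xi)|^2$. Thus all energies can be computed in $\tilde O(Nr)$ time, and

$$\sum_hw_h=N,\qquad\sum_hw_h^2=N\,F_2(g_0).\tag{3}$$

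**Gowers Norms.** Let $\Delta_hf(x)=f(x+h)\overline{f(x)}$. Define

$$\|f\|_{U^1}=|\mathbb E f|,\qquad\|f\|_{U^{k+1}}^{2^{k+1}}=\mathbb E_h\|\Delta_hf\|_{U^k}^{2^k}.$$

We use three standard facts [20, Chapter 11]. The quantity $\|f\|_{U^k}$ is nondecreasing in $k$, it is a norm for $k\ge2$, and $\|g\|_{U^2}^4=F_2(g)$.

## 3 Gap Tests and Threshold Sampling

We want to approximate a sum whose terms are expensive to compute but cheap to compare with a large threshold.

**Definition 3.1 (Gap test).** A *$K$-gap test* for a number $v\ge0$ is a randomized algorithm with input $\lambda>0$. It accepts with probability at least $2/3$ if $v\ge\lambda$, and it rejects with probability at least $2/3$ if $v\le\lambda/K$.

A majority of $O(\log(1/\delta))$ runs reduces the error probability to $\delta$. The following algorithm guesses the value of the sum and halves the guess until its estimate confirms it.

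---

**Algorithm 1** `ThresholdSum`

**Input:** exact routines and $K$-gap tests for $v_1,\dots,v_R$, a bound $U\ge\sum_iv_i$, error $\varepsilon$

**For** $j=0,1,2,\dots$:

1. Set $\Gamma\leftarrow2^{-j}U$, $\tau\leftarrow\varepsilon^2\Gamma/200$ and $X\leftarrow0$.
2. **For** $i=1$ to $R$:
   - Draw $u_i$ uniformly from $[0,1]$.
   - If $u_i>1/R$, run the test for $v_i$ at $\lambda=\tau u_i$, amplified to error $2^{-j}/(200R)$. If it rejects, go to the next $i$.
   - Compute $v_i$ and set $p_i\leftarrow\min\{1,\max\{v_i/\tau,1/R\}\}$.
   - If $u_i\le p_i$, set $X\leftarrow X+v_i/p_i$.
3. **If** $X\ge\Gamma$, **return** $X$.

---

**Lemma 3.2 (Threshold summation).** *Let $v_1,\dots,v_R\ge0$ have sum $S\in(0,U]$, and let $\varepsilon\in(0,1/2]$. Suppose that each $v_i$ can be computed exactly in time $T\ge1$. Suppose also that $v_i$ has a $K$-gap test that runs in time at most $a_i+b_i/\lambda$ whenever $\lambda\ge\varepsilon^2S/(800R)$, where $a_i\ge1$. Put $L=2+\log_2(RU/S)$. With probability at least $9/10$, `ThresholdSum` returns $(1\pm\varepsilon)S$ in time*

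$$
O\!\left(L^2\left(\sum_ia_i+\frac1{\varepsilon^2}\left(\frac{\sum_ib_i}{S}+KT\right)\right)\right).
$$

The proof is in Appendix A. The test only selects which terms to compute, and the exact value then decides whether a term is included. For this reason the gap $K$ affects the running time but does not bias the estimate.

## 4 Stabilizer Entropy

We apply Lemma 3.2 to the row values $v_h=F_\alpha(g_h)$. One row can be computed in nearly linear time, so it remains to bound the cost of the tests. There are three ingredients.

1. A row of energy $w$ can be tested against $\lambda$ in time about $(w^\alpha/\lambda)^{1/(\alpha-1)}$, because small Fourier coefficients contribute little to a moment of order $\alpha>1$.
2. For pure states and $1<\alpha<2$, inequality (1) shows that a row that is expensive to test also contributes a lot to $S_\alpha$. This gives $\sum_hb_h=\tilde O(NS_\alpha)$.
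3. For $\alpha\ge2$, a random Clifford circuit makes the energies bounded in mean square. This gives $\sum_hb_h=\tilde O(Nr)$, which suffices since $S_\alpha\ge1$.

The proofs for this section are in Appendix B.

### 4.1 Clifford Preconditioning

Let $B$ be a uniformly random symmetric $n\times n$ binary matrix. Define $D_B|x\rangle=i^{x^\top Bx}|x\rangle$, where the exponent is computed over the integers, and let $C_B=H^{\otimes n}D_B$. This Clifford unitary can be applied to a vector in $\tilde O(N)$ time.

**Lemma 4.1.** *Give the Pauli strings fixed weights $q_P\ge0$ with total $Q$. Let $s_h$ be the total weight of the strings $P$ for which $C_BPC_B^\dagger$ lies in row $h$. Then*

$$\mathbb E\sum_hs_h^2\le\sum_Pq_P^2+\frac{Q^2}N,\qquad \mathbb E\,s_0\le q_I+\frac QN.$$

*In particular, for every state $\rho$, the row energies of $C_B\rho C_B^\dagger$ satisfy $\mathbb E\sum_hw_h^2\le2N$.*

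For small orders, this lemma already shows that sampling a few rows is enough.

**Proposition 4.2.** *For a pure state and fixed $0<\alpha\le1$, one can compute $M_\alpha\pm\varepsilon$ with probability at least $1-\delta$ in time $\tilde O(N\varepsilon^{-2})$.*

### 4.2 Fast Row Tests

The functions $g_h$ can have very large entries. We therefore need the Goldreich–Levin algorithm under an $L^2$ bound alone. In both lemmas, the time bound also bounds the number of queries to $g$.

**Lemma 4.3 (Large Fourier coefficients).** *Suppose that we have query access to $g:\mathbb F_2^n\to\mathbb C$ and know a bound $w\ge\|g\|_2^2$. Given $\theta>0$, in time $\tilde O(1+w/\theta^2)$ we can compute a set $\mathcal L$ and numbers $(z_\xi)_{\xi\in\mathcal L}$ such that, with probability at least $1-\delta$,*

$$\{\xi:|\hat g(\xi)|\ge\theta\}\subseteq\mathcal L\subseteq\{\xi:|\hat g(\xi)|\ge7\theta/8\}$$

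*and $\frac12|\hat g(\xi)|\le z_\xi\le2|\hat g(\xi)|$ for every $\xi\in\mathcal L$.*

**Lemma 4.4 (Row test).** *In the same setting, for $\alpha>1$, the number $F_\alpha(g)$ has a $(4\cdot16^\alpha)$-gap test with running time*

$$\tilde O\!\left(1+\min\left\{N,\ (w^\alpha/\lambda)^{1/(\alpha-1)}\right\}\right).$$

### 4.3 Main Algorithm

---

**Algorithm 2** `FastStabilizerEntropy`

**Input:** $V\in\mathbb C^{N\times r}$ with $\rho=VV^\dagger$, order $\alpha>1$, error $\varepsilon$

1. Draw $B$ and set $V\leftarrow C_BV$.
2. Compute $g_0$ and all row energies $w_h$.
3. Let $v_h=F_\alpha(g_h)$. Its exact routine is one Walsh–Hadamard transform, and its test is Lemma 4.4 with $w=w_h$.
4. **Return** the output of `ThresholdSum` on $(v_h)_h$ with $U=N$, as the estimate of $S_\alpha$.

---

**Theorem 4.5.** *Suppose that $\alpha\ge2$, or that $\alpha>1$ and $r=1$. After amplification, `FastStabilizerEntropy` returns $(1\pm\varepsilon)S_\alpha(\rho)$ with probability at least $1-\delta$ in time $\tilde O(Nr\varepsilon^{-2})$.*

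A reduced state of a pure state has the form $VV^\dagger$, where $V$ is the reshaped state vector. Thus Theorem 4.5 applies to every subsystem, in time nearly linear in the length of that vector.

The row tests also yield an exact result. The *stabilizer group* of $\psi$ consists of the strings $P$ with $|\langle\psi|P|\psi\rangle|=1$. If it has $2^s$ elements, then $n-s$ is the *stabilizer nullity* [5].

**Corollary 4.6.** *The stabilizer group of a state vector can be computed, with probability at least $1-\delta$, in time $\tilde O(N)$.*

**Remark 4.7.** The mixed-state entropy of [17] is $-\log_2(S_2/S_1)$. Its denominator $S_1=N\operatorname{tr}\rho^2$ can be estimated by Hutchinson's method [13]. For a random sign vector $z$, the value $\|\rho z\|^2$ costs $O(Nr)$ time, has mean $\operatorname{tr}\rho^2$, and has variance at most $2(\operatorname{tr}\rho^2)^2$. Hence this entropy can also be estimated to additive error $\varepsilon$ in time $\tilde O(Nr\varepsilon^{-2})$.

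## 5 Applications to Gowers Norms

We now let $G$ be any finite abelian group and prove Theorem 1.2. The details are in Appendix C.

**The $U^3$ Norm.** We have $N\|f\|_{U^3}^8=\sum_hF_2(\Delta_hf)$, so we need a row test on $G$. Write

$$F_2(g)=\mathbb E_a|c(a)|^2,\qquad c(a)=\mathbb E_x\,g(x+a)\overline{g(x)}.$$

Averaging unbiased samples of $|c(a)|^2$ would cost about $\lambda^{-2}$ samples for a bounded function. The next lemma reduces this to about $\lambda^{-1}$. Values $|c(a)|\approx t$ matter only if they occur with probability about $\lambda/t^2$, and they can be recognized from about $t^{-2}$ samples.

**Lemma 5.1 (Nested sampling).** *Suppose that we can draw a random index $a$ and, given $a$, draw independent copies of a complex random variable $Y_a$ with $\mathbb E|Y_a|^2\le1$. Then $\mu=\mathbb E_a|\mathbb EY_a|^2$ has a $2000$-gap test with error probability at most $1/10$. It uses $\tilde O(1+1/\lambda)$ draws and operations.*

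When $g$ is unbounded, a uniform $x$ does not give the required second moment bound for every $a$. We obtain it by truncating $g$, drawing a small pool of points, and resampling from the pool in proportion to $|g|^2$.

**Lemma 5.2 ($U^2$ test).** *Given query access to $g:G\to\mathbb C$ and a bound $w\ge\|g\|_2^2$, the number $F_2(g)$ has a $(2\cdot10^5)$-gap test with running time $\tilde O(1+w^2/\lambda)$.*

For $w=\|g\|_2^2$, inequality (1) gives $w^2\le NF_2(g)$. This is exactly the relation between cost and value that Lemma 3.2 needs.

**Higher Norms.** For $k\ge4$ there are too many rows to list. If $f$ is bounded, we first draw a random collection of iterated derivatives and then apply Lemma 3.2 to that collection.

Two questions remain open. The first is whether $M_2$ can be computed *exactly* in time $O((4-c)^n)$ for some $c>0$. The second is whether the factor $\kappa$ in Theorem 1.2 can be removed for $k\ge4$.

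## References

[1] S. Aaronson and D. Gottesman. Improved simulation of stabilizer circuits. *Phys. Rev. A*, 2004.

[2] N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn and D. Ron. Testing Reed–Muller codes. *IEEE Trans. Inf. Theory*, 2005.

[3] A. Andoni, R. Krauthgamer and K. Onak. Streaming algorithms via precision sampling. *FOCS*, 2011.

[4] S. Arunachalam and A. Dutt. Polynomial-time tolerant testing stabilizer states. *STOC*, 2025.

[5] M. Beverland, E. Campbell, M. Howard and V. Kliuchnikov. Lower bounds on the non-Clifford resources for quantum computations. *Quantum Sci. Technol.*, 2020.

[6] N. Duffield, C. Lund and M. Thorup. Priority sampling for estimation of arbitrary subset sums. *J. ACM*, 2007.

[7] G. Esposito and G. Styliaris. Nonstabilizerness of quantum tensor network states is intractable in two dimensions. arXiv:2609.31459.

[8] O. Goldreich. On multiple input problems in property testing. *RANDOM*, 2014.

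[9] O. Goldreich and L. A. Levin. A hard-core predicate for all one-way functions. *STOC*, 1989.

[10] W. T. Gowers. A new proof of Szemerédi's theorem. *Geom. Funct. Anal.*, 2001.

[11] T. Haug and L. Piroli. Quantifying nonstabilizerness of matrix product states. *Phys. Rev. B*, 2023.

[12] X. Huang, H.-Z. Li, C. H. Lee and J.-X. Zhong. A fast and exact approach for stabilizer Rényi entropy via the XOR-FWHT algorithm. arXiv:2512.24685.

[13] M. F. Hutchinson. A stochastic estimator of the trace of the influence matrix for Laplacian smoothing splines. *Commun. Stat. Simul. Comput.*, 1989.

[14] D. Kim, A. Li and J. Tidor. Cubic Goldreich–Levin. *SODA*, 2023.

[15] G. Lami and M. Collura. Nonstabilizerness via perfect Pauli sampling of matrix product states. *Phys. Rev. Lett.*, 2023.

[16] L. Leone and L. Bittel. Stabilizer entropies are monotones for magic-state resource theory. *Phys. Rev. A*, 2024.

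[17] L. Leone, S. F. E. Oliviero and A. Hamma. Stabilizer Rényi entropy. *Phys. Rev. Lett.*, 2022.

[18] L. A. Levin. One-way functions and pseudorandom generators. *Combinatorica*, 1987.

[19] P. Sierant, J. Vallès-Muns and A. Garcia-Saez. Computing quantum magic of state vectors. arXiv:2601.07824.

[20] T. Tao and V. Vu. *Additive Combinatorics*. Cambridge University Press, 2006.

[21] M. Tulsiani and J. Wolf. Quadratic Goldreich–Levin theorems. *FOCS*, 2011.

[22] Z. Xiao and S. Ryu. Exponentially accelerated sampling of Pauli strings for nonstabilizerness. arXiv:2601.00761.

## A Missing Analysis from Section 3

**Proof of Lemma 3.2.** Draw the randomness for all rounds in advance, including rounds that are never executed. The probability that any amplified test errs is at most $\sum_{j\ge0}2^{-j}/200=1/100$.

*One round.* Define

$$X^*=\sum_i\mathbf 1[u_i\le p_i]\,\frac{v_i}{p_i}.$$

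If $1/R<u_i\le p_i$, then $v_i\ge\tau u_i$, so a correct test accepts. Hence $X=X^*$ whenever no test errs. The variable $X^*$ is a sum of independent terms, and $p_i\ge v_i/\tau$ whenever $p_i<1$. Therefore

$$\mathbb EX^*=S,\qquad\operatorname{Var}X^*\le\sum_{i:\,p_i<1}\frac{v_i^2}{p_i}\le\tau S.$$

*Accuracy.* In a round with $\Gamma\ge2S$, Chebyshev's inequality and $\varepsilon\le1/2$ give

$$\Pr[X^*\ge\Gamma]\le\frac{4\tau S}{\Gamma^2}\le\frac{S}{200\Gamma}.$$

These bounds form a geometric series with sum at most $1/200$. In a round with $\Gamma<2S$,

$$\Pr\big[|X^*-S|>\varepsilon S\big]\le\frac{\tau}{\varepsilon^2S}=\frac\Gamma{200S},$$

and these bounds sum to at most $1/50$.

Suppose that none of these events occurs and no test errs. Then the algorithm does not stop while $\Gamma\ge2S$, so its output is $(1\pm\varepsilon)S$. It stops no later than the first round with $\Gamma\le S/2$, because there $X\ge S/2\ge\Gamma$. Thus it executes only rounds with $\Gamma>S/4$. There are $O(L)$ such rounds. In each of them $\tau>\varepsilon^2S/800$, so every test is called in the range allowed by the hypothesis.

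*Running time.* Fix a round with $\Gamma>S/4$. Amplification uses $O(L)$ runs of each test, and

$$\mathbb E\left[\mathbf 1[u_i>1/R]\left(a_i+\frac{b_i}{\tau u_i}\right)\right]\le a_i+\frac{b_i\ln R}\tau.$$

If no test errs, then $v_i$ is computed only when $u_i\le1/R$ or $u_i<Kv_i/\tau$. The expected number of indices that satisfy one of these conditions is at most $1+KS/\tau$.

Over the rounds with $\Gamma>S/4$, the values $1/\tau$ sum to $O(1/(\varepsilon^2S))$. The total cost of these tests and these indices therefore has expectation within the stated bound. By Markov's inequality, it exceeds 100 times its expectation with probability at most $1/100$. All failure probabilities together are below $1/10$. ∎

## B Missing Analysis from Section 4

### B.1 Clifford Preconditioning

**Proof of Lemma 4.1.** The unitary $D_B$ is a product of phase gates and controlled-$Z$ gates. Up to phase, it conjugates $X^hZ^\xi$ to $X^hZ^{\xi+Bh}$. The Hadamard gates exchange $X$ and $Z$, so $C_B$ moves the string $(h,\xi)$ to row $\xi+Bh$.

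Two distinct strings $(h,\xi)$ and $(h',\xi')$ move to the same row exactly when $B(h+h')=\xi+\xi'$. This is impossible if $h=h'$.

Otherwise put $a=h+h'$ and choose $j$ with $a_j=1$. With $E_{ij}$ denoting the matrix units, $E_{jj}a=e_j$ and $(E_{ij}+E_{ji})a=e_i+a_ie_j$ for $i\ne j$. Thus $B\mapsto Ba$ maps the symmetric matrices onto $\mathbb F_2^n$, and $Ba$ is uniform.

Two distinct strings therefore share a row with probability at most $1/N$. Expanding $\sum_hs_h^2$ gives the first inequality. The second follows because the identity stays in row 0.

Finally, take $q_P=|\operatorname{tr}(\rho P)|^4$. Then $q_I=1$, and $Q\le N$ by (2). The weight $s_0$ equals $F_2(g_0)$ for the conjugated state. Hence $\mathbb E F_2(g_0)\le2$, and (3) gives the last claim. ∎

**Proof of Proposition 4.2.** Let $y_P=|\langle\psi|P|\psi\rangle|^2$. Put $q_P=y_P^\alpha$ if $\alpha<1$, and put $q_P=-y_P\log_2y_P$ if $\alpha=1$, with $0\log0=0$. In both cases $q_P\in[0,1]$.

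Draw $B$ and a uniform row $h$, and compute $s_h$ from $C_B\psi$ in $\tilde O(N)$ time. Its mean is $Q/N$. By Lemma 4.1,

$$\operatorname{Var}s_h\le\frac1N\sum_Pq_P^2\le\frac QN.$$

If $\alpha<1$, then $Q/N=S_\alpha/N\ge1$ by (2), so the variance is at most the squared mean. Averaging $O(\varepsilon^{-2})$ independent copies gives relative error $O(\varepsilon)$ in $S_\alpha$, and hence additive error $O(\varepsilon)$ in $M_\alpha$.

If $\alpha=1$, then $Q/N=M_1$. This is the Shannon entropy of the distribution $(y_P/N)_P$ minus $n$, so it is at most $n$. Averaging $O(n\varepsilon^{-2})$ independent copies gives additive error $\varepsilon$. ∎

### B.2 Fast Row Tests

**Proof of Lemma 4.3.** If $w<\theta^2$, return the empty set. Otherwise let $m=2^d$ be the least power of two that is at least $1024(n+1)w/\theta^2$. Draw a uniform matrix $A\in\mathbb F_2^{n\times d}$. For $y\in\mathbb F_2^n$ and $b\in\mathbb F_2^d$, define

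$$Y_y(b)=\mathbb E_{t\in\mathbb F_2^d}\,g(y+At)(-1)^{b\cdot t}=\sum_{\eta:\,A^\top\eta=b}\hat g(\eta)(-1)^{\eta\cdot y}.$$

For one $y$, a transform of length $m$ computes all values $Y_y(b)$ in $\tilde O(m)$ time.

Fix $\xi$, and let $y$ be uniform and independent of $A$. Each $\eta\ne\xi$ satisfies $A^\top\eta=A^\top\xi$ with probability $1/m$. By orthogonality of characters,

$$\mathbb E\left|Y_y(A^\top\xi)-\hat g(\xi)(-1)^{\xi\cdot y}\right|^2\le\frac wm.$$

Markov's inequality now gives

$$\Pr\left[\left|Y_y(A^\top\xi)-\hat g(\xi)(-1)^{\xi\cdot y}\right|>\frac\theta{16}\right]\le\frac1{4(n+1)}.\tag{4}$$

*Finding candidates.* Draw $y$ and compute $Y_y,Y_{y+e_1},\dots,Y_{y+e_n}$. Each $b$ proposes the frequency whose $i$-th bit is 0 exactly when

$$|Y_{y+e_i}(b)-Y_y(b)|<|Y_{y+e_i}(b)+Y_y(b)|.$$

Suppose that $|\hat g(\xi)|\ge\theta$. By (4), with probability at least $3/4$, all $n+1$ errors at $b=A^\top\xi$ are at most $\theta/16$. In that case, for each $i$, one side of the comparison is at most $\theta/8$ and the other is at least $15\theta/8$. The left side is the small one exactly when $\xi_i=0$, so $b$ proposes $\xi$.

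At most $w/\theta^2$ coefficients have modulus at least $\theta$. Thus $O(\log(w/(\theta^2\delta)))$ independent repetitions find all of them with probability at least $1-\delta/2$. After removing duplicates, there are $\tilde O(m)$ candidates.

*Estimating candidates.* Draw $\tilde O(1)$ fresh pairs $(A,y)$. For each candidate $\xi$, let $z_\xi$ be the median of $|Y_y(A^\top\xi)|$ over these pairs. By (4), a Chernoff bound and a union bound, all candidates satisfy $|z_\xi-|\hat g(\xi)||\le\theta/16$ with probability at least $1-\delta/2$.

Keep the candidates with $z_\xi\ge15\theta/16$. Every coefficient of modulus at least $\theta$ is kept. Every kept coefficient has modulus at least $7\theta/8$, so its estimate has relative error at most $1/14$. ∎

**Proof of Lemma 4.4.** If $w=0$, reject. If $N$ is the smaller term in the minimum, compute $F_\alpha(g)$ exactly and compare it with $\lambda$.

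Otherwise define $\theta$ by $\theta^{2\alpha-2}=\lambda/(2w)$, and apply Lemma 4.3 with $\delta=1/3$. Since $w/\theta^2=(2w^\alpha/\lambda)^{1/(\alpha-1)}$, the running time is as claimed. Accept exactly when

$$Z:=\sum_{\xi\in\mathcal L}z_\xi^{2\alpha}\ge4^{-\alpha}\lambda/2.$$

Suppose that Lemma 4.3 succeeds. The coefficients outside $\mathcal L$ contribute at most $\theta^{2\alpha-2}w=\lambda/2$ to $F_\alpha(g)$. Therefore

$$4^{-\alpha}\big(F_\alpha(g)-\lambda/2\big)\le Z\le4^\alpha F_\alpha(g).$$

The test accepts if $F_\alpha(g)\ge\lambda$ and rejects if $F_\alpha(g)\le\lambda/(4\cdot16^\alpha)$. ∎

### B.3 Main Algorithm

**Proof of Theorem 4.5.** The first two steps take $\tilde O(Nr)$ time and preserve $S=S_\alpha(\rho)$. We apply Lemma 3.2 with $R=U=N$, $T=\tilde O(Nr)$ and $K=O(1)$. By (2), $L=O(n)$. By (2) and (3), the relevant tests have $\lambda\ge\varepsilon^2/(800N)$ and $w_h\le N$, so their hidden factors are polylogarithmic in $N/\varepsilon$. Put

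$$y_h=(w_h^\alpha/\lambda)^{1/(\alpha-1)}.$$

*Case 1: $1<\alpha<2$ and $r=1$.* A minimum is at most a weighted geometric mean, so

$$\min\{N,y_h\}\le N^{2-\alpha}y_h^{\alpha-1}=\frac{N^{2-\alpha}w_h^\alpha}{\lambda}.$$

Since the state is pure, $w_h=\|g_h\|_2^2$. Then (1) gives $N^{2-\alpha}w_h^\alpha\le Nv_h$. We may therefore take $a_h=\tilde O(1)$ and $b_h=\tilde O(Nv_h)$. It follows that $\sum_ha_h$ and $\sum_hb_h/S$ are both $\tilde O(N)$.

*Case 2: $\alpha\ge2$.* Now $\alpha/(\alpha-1)\le2$ and $1/(\alpha-1)\le1$, so

$$y_h\le(1+w_h^2)(1+1/\lambda).$$

We may take $a_h=b_h=\tilde O(r(1+w_h^2))$. By Lemma 4.1 and Markov's inequality, $\sum_hw_h^2\le40N$ with probability at least $19/20$. On this event, $\sum_ha_h$ and $\sum_hb_h/S$ are both $\tilde O(Nr)$, because $S\ge1$.

In both cases, with probability at least $17/20$, the algorithm returns $(1\pm\varepsilon)S$ in time $\tilde O(Nr\varepsilon^{-2})$. Amplification completes the proof. ∎

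**Proof of Theorem 1.1.** Proposition 4.2 covers $\alpha\le1$. For $\alpha>1$, apply Theorem 4.5 with relative error $\varepsilon'=\min\{1/2,(\alpha-1)\varepsilon/2\}$. Since $|\log_2(1\pm\varepsilon')|\le2\varepsilon'$, the resulting error in $M_\alpha$ is at most $\varepsilon$.

For the lower bound, draw $x\in\mathbb F_2^{n-1}$ uniformly and choose with equal probability between the states

$$|x\rangle\otimes\frac{|0\rangle+|1\rangle}{\sqrt2}\qquad\text{and}\qquad|x\rangle\otimes\frac{|0\rangle+e^{i\pi/4}|1\rangle}{\sqrt2}.$$

The first has $M_\alpha=0$. The second has $S_\alpha/N=(1+2^{1-\alpha})/2$, so its entropy is a positive constant $c_\alpha$, with $c_1=1/2$. An estimate with error below $c_\alpha/2$ distinguishes the two cases.

Until an algorithm reads a nonzero amplitude, its behavior is independent of $x$ and of the chosen case. With $q$ reads, it finds a nonzero amplitude with probability at most $q/2^{n-1}$. Its success probability is thus at most $1/2+q/2^n$, which forces $q\ge2^n/6$. ∎

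**Proof of Corollary 4.6.** Apply Lemma 4.3 to every row, with $\theta=1$, $w=w_h$ and failure probability $\delta/N$. By (3), the total time is $\tilde O(N)$. Suppose that all calls succeed. The listed strings then include the stabilizer group, and each has expectation of modulus at least $7/8$.

The listed strings commute, by a standard argument. Suppose that Hermitian strings $P$ and $Q$ anticommute and have expectations $a$ and $b$. Then $(aP+bQ)^2=(a^2+b^2)I$. Taking the expectation of $aP+bQ$ gives $a^2+b^2\le\sqrt{a^2+b^2}$, so $a^2+b^2\le1$. This is impossible for two listed strings because $2(7/8)^2>1$.

Gaussian elimination gives independent generators for the span of the list. For any independent commuting strings, one can construct in $\operatorname{poly}(n)$ time a Clifford circuit that maps them to $\pm Z_1,\pm Z_2,\dots$ (see [1]). Apply this circuit to $\psi$, which takes $\tilde O(N)$ time. Every listed string now lies in row 0. Compute that row exactly, keep the strings whose expectation has modulus 1, and map them back. ∎

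## C Missing Analysis from Section 5

### C.1 Testing the $U^2$ Norm

**Proof of Lemma 5.1.** Put $c(a)=\mathbb EY_a$, so that $|c(a)|\le1$. If $\lambda>1$, reject. Otherwise let $t_j=2^{-j}$, and let $J$ be the least integer with $t_J^2\le\lambda/2$. Then $J\ge1$ and $t_J^2>\lambda/8$.

For each $j\in\{1,\dots,J\}$, draw $n_j=\lceil1000t_j^2/\lambda\rceil$ independent indices. Estimate each corresponding $c(a)$ to error $t_j/4$, using medians of means for its real and imaginary parts. With $\tilde O(t_j^{-2})$ draws per index, all estimates are accurate with probability at least $99/100$. The total cost is

$$\sum_j\tilde O(n_jt_j^{-2})=\tilde O(1/\lambda).$$

Let $\phi_j$ be the fraction of indices at level $j$ whose estimate has modulus at least $3t_j/4$. Accept exactly when

$$X:=\sum_jt_j^2\phi_j\ge\lambda/16.$$

Define $X^-$ and $X^+$ in the same way as $X$, using the conditions $|c(a)|\ge t_j$ and $|c(a)|\ge t_j/2$, respectively. When all estimates are accurate, $X^-\le X\le X^+$.

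*Case 1: $\mu\ge\lambda$.* If $|c(a)|\ge t_J$, then some level satisfies $t_j\le|c(a)|\le2t_j$. Hence

$$m:=\mathbb EX^-\ge\frac{\mu-t_J^2}4\ge\frac\lambda8.$$

With $\pi_j=\Pr[|c(a)|\ge t_j]$, independence gives

$$\operatorname{Var}X^-\le\sum_j\frac{t_j^4\pi_j}{n_j}\le\frac{\lambda m}{1000}.$$

By Chebyshev's inequality, $\Pr[X^-<m/2]\le4\lambda/(1000m)\le0.032$.

*Case 2: $\mu\le\lambda/2000$.* For every $a$,

$$\sum_jt_j^2\,\mathbf 1[t_j\le2|c(a)|]\le\frac{16}3|c(a)|^2.$$

Thus $\mathbb EX^+\le16\mu/3$. By Markov's inequality, $\Pr[X^+\ge\lambda/16]\le256/6000<0.05$.

In both cases, the total error probability is below $1/10$. ∎

**Proof of Lemma 5.2.** If $w=0$, reject. Otherwise replace $g$ by $g/\sqrt w$ and $\lambda$ by $\lambda/w^2$, so that $\|g\|_2\le1$. If $\lambda>1$, reject, which is correct by (1). Put $K=2\cdot10^5$ and $\eta=\lambda/K$.

*Truncation.* Let $g'=g\cdot\mathbf 1[|g|^2\le1/\eta]$ and $g''=g-g'$. Then $\mathbb E|g''|\le\sqrt\eta\,\mathbb E|g|^2\le\sqrt\eta$. Consequently,

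$$F_2(g'')\le\max_\xi|\widehat{g''}(\xi)|^2\cdot\|g''\|_2^2\le\eta.$$

The triangle inequality gives

$$\big|\,\|g'\|_{U^2}-\|g\|_{U^2}\big|\le\eta^{1/4}.\tag{5}$$

*The pool.* Draw $m=\lceil100\eta^{-1}\ln(3N)\rceil$ independent uniform points $x_1,\dots,x_m$. Define

$$
c(a)=\mathbb E_x\,g'(x+a)\overline{g'(x)},\qquad
\tilde c(a)=\frac1m\sum_ig'(x_i+a)\overline{g'(x_i)},\qquad
W(a)=\frac1m\sum_i|g'(x_i+a)|^2.
$$

Note that $\|c\|_2=\|g'\|_{U^2}^2$. Each $\tilde c(a)$ is an unbiased estimate of $c(a)$, and

$$\mathbb E\|\tilde c-c\|_2^2\le\frac1m\,\mathbb E_{a,x}|g'(x+a)|^2|g'(x)|^2\le\frac1m.$$

Each $W(a)$ is an average of independent variables in $[0,1/\eta]$ with mean at most 1. A Chernoff bound gives $\Pr[W(a)>2]\le e^{-m\eta/3}\le1/(100N)$. By Markov's inequality and a union bound, with probability at least $98/100$,

$$\|\tilde c-c\|_2\le\sqrt\eta\qquad\text{and}\qquad W(a)\le2\ \text{ for all }a\in G.\tag{6}$$

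Fix a pool that satisfies (6).

*Resampling.* If $W(0)=0$, then $\tilde c=0$ and we set $Y_a=0$. Otherwise choose $i$ with probability $|g'(x_i)|^2/(mW(0))$, and set

$$Y_a=\frac{W(0)\,g'(x_i+a)}{2\,g'(x_i)}.$$

After computing prefix sums over the pool, one draw takes $\tilde O(1)$ time. For every $a$,

$$\mathbb EY_a=\frac{\tilde c(a)}2,\qquad\mathbb E|Y_a|^2\le\frac{W(0)W(a)}4\le1.$$

Run Lemma 5.1 with uniform $a\in G$ and threshold $\lambda/16$, and return its answer. The quantity being tested is $\mu=\|\tilde c\|_2^2/4$.

*Correctness.* If $F_2(g)\ge\lambda$, then (5) and (6) give

$$\|\tilde c\|_2\ge(\lambda^{1/4}-\eta^{1/4})^2-\sqrt\eta=\sqrt\lambda\,(1-2K^{-1/4})\ge\frac{\sqrt\lambda}2,$$

so $\mu\ge\lambda/16$. If $F_2(g)\le\eta$, then

$$\|\tilde c\|_2\le(2\eta^{1/4})^2+\sqrt\eta=5\sqrt\eta,$$

so $\mu\le25\eta/4=(\lambda/16)/2000$. The error probability is at most $2/100+1/10<1/3$. The running time is $\tilde O(1/\lambda)$ in the rescaled units. ∎

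### C.2 Proof of Theorem 1.2

**The $U^3$ norm.** Let $v_h=F_2(\Delta_hf)$, so that $S=\sum_hv_h=N\|f\|_{U^3}^8>0$. The energies

$$w_h=\|\Delta_hf\|_2^2=\mathbb E_x|f(x+h)|^2|f(x)|^2$$

form the autocorrelation of $|f|^2$, so all of them can be computed in $\tilde O(N)$ time. By (1), $v_h\le w_h^2\le Nv_h$. Thus $U=\sum_hw_h^2$ satisfies $S\le U\le NS$.

Apply Lemma 3.2 with $R=N$ and the tests of Lemma 5.2. One Fourier transform computes $v_h$, so $T=\tilde O(N)$. In the relevant range of thresholds, $w_h^2/\lambda\le800N^2/\varepsilon^2$, so the hidden factors are polylogarithmic. We may take $a_h=\tilde O(1)$ and $b_h=\tilde O(w_h^2)$. Then $\sum_hb_h/S=\tilde O(N)$, and the total time is $\tilde O(N\varepsilon^{-2})$. Amplification gives the first claim.

**Higher norms.** Scale $f$ so that $\|f\|_\infty=1$. For $\mathbf h\in G^{k-1}$, put

$$c(\mathbf h)=\mathbb E_x\,\Delta_{h_1}\cdots\Delta_{h_{k-1}}f(x),\qquad\text{so that}\qquad\mu:=\|f\|_{U^k}^{2^k}=\mathbb E_{\mathbf h}|c(\mathbf h)|^2.$$

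Keeping only the term $h=0$ in the recursive definition, and then using monotonicity of the Gowers norms, gives

$$\mu\ge\frac1N\big\||f|^2\big\|_{U^{k-1}}^{2^{k-1}}\ge\frac1N\big(\mathbb E|f|^2\big)^{2^{k-1}}=\frac1{\kappa N}.$$

Draw $R=\lceil100\kappa N\varepsilon^{-2}\rceil$ independent uniform tuples $\mathbf h_i$, and let $v_i=|c(\mathbf h_i)|^2\in[0,1]$. Each $v_i$ has mean $\mu$ and variance at most $\mu$. By Chebyshev's inequality, $S=\sum_iv_i$ equals $(1\pm\varepsilon)R\mu$ with probability at least $99/100$. Condition on this event.

One $v_i$ can be computed exactly in $\tilde O(N)$ time. To test it, average the iterated derivative at $O(1+1/\lambda)$ random points. With probability at least $2/3$, this estimates $c(\mathbf h_i)$ to error $\sqrt\lambda/4$. Accepting when the estimate has modulus at least $3\sqrt\lambda/4$ gives a $9$-gap test with $a_i=b_i=\tilde O(1)$.

Apply Lemma 3.2 with $U=R$. We have

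$$\sum_ia_i=\tilde O(\kappa N\varepsilon^{-2}),\qquad\frac{\sum_ib_i}S=\tilde O(1/\mu)=\tilde O(\kappa N).$$

Thus we obtain $(1\pm\varepsilon)S$ in time $\tilde O(\kappa N\varepsilon^{-2})$. Dividing by $R$ gives $(1\pm\varepsilon)^2\mu$, with overall probability at least $89/100$. Replacing $\varepsilon$ by $\varepsilon/3$ and amplifying proves the second claim. ∎
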